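\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\br}{\mathbf{r}}

\title{Moderate interactions below the interparticle distance:\\
sharp rates and the Keller--Segel threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ Brownian particles interacting through an odd kernel of size $|x|^{-s-1}$, $0\le s<d$, mollified at scale $N^{-\alpha}$. We prove quantitative convergence to the nonlinear Fokker--Planck equation for every $\alpha<1/s$, for as long as its solution stays bounded. There is no sign or smallness condition and no cut-off on the drift. For $\alpha<1/d$ and regular solutions, the mollified empirical measure converges at the rate of an independent sample. For $s=0$ no mollification is needed, which covers the planar Keller--Segel system of any mass before blow-up. For the Keller--Segel kernel in dimension $d\ge3$, we show that the threshold is exact: the mean-field limit holds if $\alpha<1/(d-2)$ and fails if $\alpha>1/(d-2)$.
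\end{abstract}

\section{Introduction and main results}

This paper concerns the approximation of the equation
\begin{equation}\label{PDE}
\partial_t u=\Delta u-\nabla\cdot(u\,K*u),\qquad t>0,\ x\in\R^d,
\end{equation}
by the moderately interacting particles
\begin{equation}\label{IPS}
dX^i_t=\frac1N\sum_{j=1}^N K^N(X^i_t-X^j_t)\,dt+\sqrt2\,dW^i_t,\qquad K^N=K*V^N,\quad V^N=N^{d\alpha}V(N^\alpha\cdot).
\end{equation}
The model kernels are the Riesz kernels $\pm\nabla|x|^{-s}$ (or $\pm\nabla\log|x|$ if $s=0$). Among them is the Keller--Segel kernel, for which $s=d-2$:
\begin{equation}\label{KS}
K(x)=-\chi\,x/|x|^d,\qquad \chi>0 .
\end{equation}

Systems of this type go back to Oelschl\"ager \cite{Oel}. Building on the semigroup method of \cite{FLO}, Olivera, Richard and Toma\v sevi\'c \cite{ORT} obtained a rate of convergence for a wide class of singular kernels. For \eqref{KS}, their theorem requires $\alpha<\frac1{2(d-1)}$ and its best exponent is $\frac1{2(d+1)}$. Its moment bounds also require a cut-off on the drift.

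How large can $\alpha$ be? One might expect the interparticle distance $N^{-1/d}$ to be the limit. The relevant quantity is instead $N^{\alpha s-1}$, the largest interaction energy of one pair. We prove the following.
\begin{itemize}
\item[(a)] The empirical measure converges, with a rate, for all $\alpha<1/s$ and $0\le s<d$. If $s<d-1$, chaos also propagates on path space in this range.
\item[(b)] Under the hypotheses of \cite{ORT}, their estimate extends to all $\alpha<1/d$, with no loss due to the integrability exponent.
\item[(c)] For \eqref{KS} with $d\ge3$ and $\alpha>1/(d-2)$, the particles do not converge to \eqref{PDE}, even from independent initial positions.
\end{itemize}

\subsection{Notations}

\begin{itemize}
\item We set $\eps=N^{-\alpha}$, $\mu_t=\frac1N\sum_i\delta_{X^i_t}$ and $u^N_t=V^N*\mu_t$. Constants $c,C$ never depend on $N$.
\item An event holds \emph{with overwhelming probability} if its complement has probability $O(N^{-m})$ for every $m$.
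\item $\|\nu\|_0$ is the supremum of $\langle\nu,\psi\rangle$ over $1$-Lipschitz $\psi$ with $|\psi|\le1$.
\item $\Theta$ is smooth and radial, with $\ind_{B_1}\le\Theta\le\ind_{B_2}$. We set $\Theta_r=\Theta(\cdot/r)$ and $U(r)=1\wedge r^{-d}$.
\item $G_r$ is the kernel of $e^{r^2\Delta}$. The function $r\mapsto r^dG_r(x)$ is nondecreasing, and
\begin{equation}\label{gauss}
|\nabla G_r|^2\le Cr^{-d-2}G_r,\qquad |\nabla^kG_r(y)|\le C_kr^{-k}G_{2r}(x)\quad\text{if }|x-y|\le2r .
\end{equation}
\item For an odd kernel $k$, we use the symmetric bilinear form
\[
Q_k(\lambda,\lambda')[\varphi]=\frac12\iint k(x-y)\cdot\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\,\lambda(dx)\lambda'(dy).
\]
\end{itemize}

\subsection{Setting}

The mollifier $V$ is a smooth probability density supported in $B_1$. Except in Theorem \ref{th:general} and its proof, we assume the following.
\begin{itemize}
\item[$(\mathbf K_s)$] $K$ is odd and smooth on $\R^d\setminus\{0\}$. For some $s\in[0,d)$ and all $k\ge0$, $|\nabla^kK(x)|\le C_k|x|^{-s-1-k}$. The function $V$ is even.
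\item[$(\mathbf I)$] The $X^i_0$ are i.i.d.\ and independent of the Brownian motions. Their density $u_0$ is bounded and has moments of all orders.
\end{itemize}
If $s\ge d-1$, convolutions with $K$ are principal values. The kernel $K^N$ is odd, and
\begin{equation}\label{KN}
|\nabla^kK^N(z)|\le C_k(|z|+\eps)^{-s-1-k},\qquad |K-K^N|(z)\le C|z|^{-s-1}\big(1\wedge\eps^2|z|^{-2}\big).
\end{equation}
For $|z|\ge2\eps$, this follows from Taylor's formula and the evenness of $V$. For $|z|<2\eps$, write $\nabla^kK^N(z)=\int_{B_{3\eps}}K(y)[\nabla^kV^N(z-y)-\nabla^kV^N(z)]dy$.

\begin{definition}
A bounded solution of \eqref{PDE} on $[0,T]$ is a weakly continuous family of probability densities with $\sup_t\|u_t\|_\infty<\infty$ such that, for all $\varphi\in C^2_b$,
\[
\langle u_t,\varphi\rangle=\langle u_0,\varphi\rangle+\int_0^t\big(\langle u_\tau,\Delta\varphi\rangle+Q_K(u_\tau,u_\tau)[\varphi]\big)d\tau .
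\]
We call it regular if moreover $\sup_t\|u_t\|_{W^{3,\infty}}<\infty$.
\end{definition}

For $s<d-1$ this is the usual weak formulation, and the mild solutions in $L^1\cap L^\infty$ of \cite{ORT} are bounded solutions up to any time before blow-up. From now on we fix a bounded solution $u$ on $[0,T]$. We set $\beta=2\wedge(d-s)$ in general, and $\beta=2$ if $u$ is regular.

\subsection{First main result: Convergence for all $\alpha<1/s$}

\begin{theorem}\label{th:main}
Let $\alpha>0$ satisfy $\alpha s<1$, and set
\[
\varrho=\min\Big\{\alpha\beta,\ 1-\alpha s,\ \tfrac12-\alpha\big(s-\tfrac d2\big)_+\Big\}>0 .
\]
For every $\eta>0$, with overwhelming probability, for all $t\le T$ and $0<r\le1$,
\begin{equation}\label{main}
\|G_r*(\mu_t-u_t)\|_\infty\le N^{\eta}\Big(N^{-\varrho}+\frac1{\sqrt{Nr^d}}+\frac1{Nr^d}\Big).
\end{equation}
If $s=0$, one may also take $\alpha=\infty$, meaning $K^N=K$ and $K(0)=0$. For any weak solution of \eqref{IPS} with absolutely integrable drift up to a stopping time $\tau_N$, \eqref{main} then holds with $\varrho=\frac12$ for $t\le T\wedge\tau_N$.
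\end{theorem}

The last two terms of \eqref{main} are the sampling error of independent points.

\begin{corollary}\label{cor:rates}
Let $0<\alpha<\infty$, $\alpha s<1$, $m\ge1$ and $\eta>0$.
\begin{itemize}
\item[(i)] $\big\|\sup_{t\le T}\|\mu_t-u_t\|_0\big\|_{L^m(\Omega)}\le CN^{-\min(\varrho,1/d)+\eta}$.
\item[(ii)] If $\alpha<1/d$ and $u$ is regular, then
$\big\|\sup_{t\le T}\|u^N_t-u_t\|_{L^1\cap L^\infty}\big\|_{L^m(\Omega)}\le CN^{-\min(2\alpha,\frac{1-\alpha d}2)+\eta}$.
\end{itemize}
\end{corollary}

\begin{remark}
The exponent in (ii) is optimal. Already at $t=0$, the estimator $u^N_0$ has bias of order $N^{-2\alpha}$ and variance of order $N^{\alpha d-1}$. For $\alpha>1/d$, the support of $u^N_t$ has vanishing volume, so convergence in $L^1$ is impossible.
\end{remark}

\begin{corollary}\label{cor:chaos}
Let $s<d-1$, $0<\alpha<\infty$ and $\alpha s<1$. Then $\frac1N\sum_i\delta_{X^i}$ converges in probability, as a measure on $C([0,T];\R^d)$, to the law of the McKean--Vlasov process
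$dX_t=K*u_t(X_t)dt+\sqrt2dW_t$, $X_t\sim u_t$.
\end{corollary}

Oddness is what allows us to go beyond $\alpha=1/d$. Without it, we can still improve the main theorem of \cite{ORT} on its entire class of kernels. Its hypotheses are the following.
\begin{itemize}
\item $K\in L^p(B_1)$ and $K\in L^q(B_1^c)$. For some $\br\ge\max(p',q')$ and $\zeta\in(0,1]$, the $\zeta$-H\"older seminorm of $K*f$ is at most $C\|f\|_{L^1\cap L^\br}$.
\item The initial positions are independent of the Brownian motions. Each moment of $X^i_0$ and of $\|u^N_0\|_{L^\br}$ is bounded uniformly in $i$ and $N$.
\item $u\in C([0,T];L^1\cap L^\br)$ is the mild solution of \eqref{PDE}. The drift in \eqref{IPS} is composed with the bounded Lipschitz cut-off $F_A$ of \cite{ORT}, where $A$ is large enough that $F_A(K*u)=K*u$.
\end{itemize}

\begin{theorem}\label{th:general}
Under these hypotheses, for all $0<\alpha<1/d$, $m\ge1$ and $\eta>0$,
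\[
\Big\|\sup_{t\le T}\|u^N_t-u_t\|_{L^1\cap L^\br}\Big\|_{L^m(\Omega)}\le C\big\|\|u^N_0-u_0\|_{L^1\cap L^\br}\big\|_{L^m(\Omega)}+CN^{-\min(\alpha\zeta,\frac{1-\alpha d}2)+\eta}.
\]
\end{theorem}

In \cite{ORT}, both the range of $\alpha$ and the exponent have $d+d(1-2/\br)_+$ in place of $d$.

\paragraph{Related works.}
The semigroup method was extended to kinetic equations and Besov kernels in \cite{HJMRZ}, and to branching Keller--Segel particles in \cite{CavRT}, where the best exponent is again $\frac1{2(d+1)}$. Cazacu, Richard and Toma\v sevi\'c \cite{CRT} obtain the exponent $\min(\alpha,\frac{1-\alpha d}2)$, uniformly in time, for confined particles and small kernels in $L^k$, $k>d$. That class excludes Coulomb singularities. Coupling arguments treat the planar Keller--Segel kernel with a polynomial cut-off \cite{CP}, and attractive sub-Coulomb kernels with $\alpha<1/(4s+12)$ \cite{CHJ}. We know of no earlier result with $\alpha>1/d$ for \eqref{KS} in dimension $d\ge3$. Without mollification, convergence of the planar Keller--Segel system was studied for subcritical or critical mass in \cite{FJ,BJW,Tardy22}.

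The closest work in method is that of Nguyen and Serfaty \cite{NS}. They compare $\mu_t$ and $u_t$ through heat-kernel mollifications at many scales, for \emph{deterministic} particles with well-prepared data. They reach the blow-up time for sub-Coulomb kernels and in the planar Coulomb case, and a short time for Coulomb kernels when $d\ge3$. We use a norm of the same kind, together with the symmetrisation of Delort and Schochet \cite{Delort,Schochet} and the mild formulation of \cite{FLO,ORT}. Brownian particles do not stay separated. In exchange, the heat semigroup absorbs the second derivative that symmetrisation puts on the test function.

\subsection{Second main result: Failure beyond the threshold}

\begin{theorem}\label{th:fail}
Let $d\ge3$, let $K$ be given by \eqref{KS}, and let $V$ be radial. If $\alpha>1/(d-2)$, then for every $\chi>0$ and every bounded solution $u$ on any interval $[0,T]$, $T>0$,
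\[
\liminf_{N\to\infty}\ \EE\sup_{t\le T}\|\mu_t-u_t\|_0>0 .
\]
\end{theorem}

The reason is that two given particles bind with probability at least $c/N$. Bound pairs then leave a macroscopic trace in the evolution of the second moment.

\begin{remark}
For the Keller--Segel kernel, Theorems \ref{th:main} and \ref{th:fail} decide every $\alpha$ except the endpoint $\alpha=1/(d-2)$, which we leave open. For $s\neq d-2$, we do not prove that the condition $\alpha s\le 1$ is necessary. For $s<d-2$ and independent data, we expect that it is not.
\end{remark}

\paragraph{Related works.}
The capture radius $N^{-1/(d-2)}$ is the scale at which Hammond and Rezakhanlou \cite{HR} derive Smoluchowski's equation from a model with built-in coagulation. Collisions of deterministic attractive particles are exhibited in \cite{NS}. Our proof decouples two particles from the others by a partial Girsanov transform, a device due to Jabir, Talay and Toma\v sevi\'c \cite{JTT}.

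\subsection{Organisation of the paper}

Section \ref{s:rate} proves Theorem \ref{th:main} and Corollary \ref{cor:rates}. Sections \ref{s:chaos}, \ref{s:fail} and \ref{s:general} prove Corollary \ref{cor:chaos}, Theorem \ref{th:fail} and Theorem \ref{th:general}, respectively. Section \ref{s:ex} gives examples. The noise term of Section \ref{s:rate} is estimated in the Appendix.

\section{Rate of convergence}\label{s:rate}

Throughout, $N$ is large. When $s=0$ and $\alpha=\infty$, read $\eps=0$ and $\eps^{-s}=1$.

\subsection{A multiscale norm}

Fix a small $\delta>0$ and set
\[
h=N^{-1/d+\delta},\qquad \cE=N^{-\varrho+(d+2)\delta},\qquad \theta=\delta\wedge\tfrac{d-s}2 .
\]
We take $\delta$ small enough that $h\to0$ and $\cE\to0$. Note that $h\ge N^{-1}$ and $h^{d/2}\le\cE$. Define
\[
\omega(r)=(h/r)^d+(h/r)^{d/2}+\cE\quad(r\le1),\qquad \omega(r)=\omega(1)\,r^{1/2-d}\quad(r\ge1).
\]
Then $\omega$ is nonincreasing, $r^d\omega(r)$ is nondecreasing, and $\cE\le\omega(1)\le3\cE$. Put $\nu_t=\mu_t-u_t$, $\lambda_t=\mu_t+u_t$ and
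\[
\cN_t=\sup_{r>0}\frac{\|G_r*\nu_t\|_\infty}{\omega(r)},\qquad
\sigma=\inf\Big\{t:\ \|G_h*\mu_t\|_\infty\ge1+\sup_{\tau\le T}\|u_\tau\|_\infty\Big\}.
\]
We always have $\cN_t\le Ch^{-d}$. For $t<\sigma$, $r\ge h/2$ and all $x$,
\begin{equation}\label{dens}
\|G_r*\lambda_t\|_\infty\le CU(r),\qquad \lambda_t(B_r(x))\le Cr^dU(r).
\end{equation}

Fix an integer $n>d/2$ and let $\|\psi\|_{(r)}=\sum_{k=0}^nr^{2k}\|\Delta^k\psi\|_{L^1}$.

\begin{lemma}\label{l:test}
For every Schwartz function $\psi$ and every $r>0$, $|\langle\nu_t,\psi\rangle|\le C\cN_t\,\omega(r)\|\psi\|_{(r)}$.
\end{lemma}

\begin{proof}
Let $f(a)=\langle\nu_t,e^{a\Delta}\psi\rangle$. Then $|f^{(k)}(a)|\le\cN_t\,\omega(\sqrt a)\|\Delta^k\psi\|_{L^1}$. Taylor's formula gives
\[
|f(0)|\le\sum_{k<n}r^{2k}|f^{(k)}(r^2)|+\int_0^{r^2}a^{n-1}|f^{(n)}(a)|\,da .
\]
Conclude using $\omega(\sqrt a)\le\omega(r)(r/\sqrt a)^d$ for $a\le r^2$, and $n>d/2$.
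\end{proof}

\subsection{The nonlinear term}

Set $R_t[\varphi]=Q_{K^N}(\mu_t,\mu_t)[\varphi]-Q_K(u_t,u_t)[\varphi]$.

\begin{proposition}\label{p:key}
If $t<\sigma$, $t\le T$, $\ell\ge h$ and $\varphi=G_\ell(\cdot-x_0)$, then
\[
|R_t[\varphi]|\le C(1+\cN_t)\,(\ell\wedge1)^{\theta-2}\,\omega(\ell).
\]
\end{proposition}

\begin{proof}
We drop the index $t$. Since $\ell^\theta\ge N^{-\delta}$, any term bounded by
\begin{equation}\label{negl}
CN^{-\delta}\cE\,(\ell^{-2}+\ell^{-1})U(\ell)
\end{equation}
satisfies the desired estimate.

\textbf{Step 1: the bias.} By \eqref{KN}, separating $|x-y|\le1$ from $|x-y|>1$,
\[
|Q_{K^N-K}(u,u)[\varphi]|\le C\ell^{-2}U(\ell)\int_{B_1}|z|^{-s}\big(1\wedge\eps^2|z|^{-2}\big)dz+C\eps^2\ell^{-1}U(\ell).
\]
The integral is at most $C\eps^{2\wedge(d-s)}\log N$. If $u$ is regular, then $K*u$ is bounded in $W^{2,\infty}$, and the same quantity equals
\[
|\langle u,\nabla\varphi\cdot(V^N*K*u-K*u)\rangle|\le C\eps^2\ell^{-1}U(\ell).
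\]
In both cases we obtain \eqref{negl}.

It remains to bound $Q_{K^N}(\mu,\mu)-Q_{K^N}(u,u)=Q_{K^N}(\lambda,\nu)$. Let $\bar h=h\vee\eps$ and decompose
\[
K^N=\sum_{\rho\in\{\bar h,2\bar h,4\bar h,\dots\}}K_\rho,\qquad K_{\bar h}=K^N\Theta_{\bar h},\qquad K_\rho=K^N(\Theta_\rho-\Theta_{\rho/2})\quad(\rho>\bar h).
\]
Each $K_\rho$ is odd and supported in $B_{2\rho}$. Moreover
\begin{equation}\label{piece}
|\nabla^kK_\rho|\le C_k\rho^{-s-1-k},
\end{equation}
except for the first piece when $\eps<h$. Step 2 treats that piece, and Steps 3 and 4 treat all the others.

\textbf{Step 2: the first piece when $\eps<h$.} We have $|z||K^N(z)|\le C\eps^{-s}$ and $|\nu|\le\lambda$. By \eqref{gauss} and \eqref{dens},
\[
|Q_{K_h}(\lambda,\nu)[\varphi]|\le C\eps^{-s}\ell^{-2}\int G_{2\ell}(x-x_0)\,\lambda(B_{2h}(x))\,\lambda(dx)\le Ch^d\eps^{-s}\ell^{-2}U(\ell).
\]
Since $h^d\eps^{-s}=N^{\alpha s-1+d\delta}\le N^{-\delta}\cE$, this is bounded by \eqref{negl}.

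\textbf{Step 3: scales $\rho\le\ell$.} For fixed $x$, let $\psi_x(y)=K_\rho(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))$. This function is supported in $B_{2\rho}(x)$. By \eqref{gauss} and \eqref{piece},
\[
|\nabla^k\psi_x|\le C_k\rho^{-s-k}\ell^{-2}G_{2\ell}(x-x_0).
\]
Apply Lemma \ref{l:test} at scale $\rho$, then integrate against $\lambda(dx)$ using \eqref{dens}. We get
\[
|Q_{K_\rho}(\lambda,\nu)[\varphi]|\le C\cN\,\ell^{-2}U(\ell)\,\rho^{d-s}\omega(\rho).
\]
For $\bar h\le\rho\le1$,
\[
\rho^{d-s}\omega(\rho)\le\rho^\theta\big(\cE+2h^{d/2}\,\bar h^{-(s-d/2)_+-\theta}\big)\le3\rho^\theta\cE,
\]
because $\bar h\ge\eps$, $\bar h\ge N^{-1}$ and $N^{-1/2}\eps^{-(s-d/2)_+}\le N^{-\varrho}$. For $\rho>1$, we have $\rho^{d-s}\omega(\rho)\le3\cE\rho^{1/2}$. Hence the sum of $\rho^{d-s}\omega(\rho)$ over $\rho\le\ell$ is at most $C\cE\ell^\theta$ if $\ell\le1$, and at most $C\cE\ell^{1/2}$ if $\ell>1$. These scales therefore contribute at most $C\cN(\ell\wedge1)^{\theta-2}\omega(\ell)$.

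\textbf{Step 4: scales $\rho>\ell$.} Here we write
\[
2Q_{K_\rho}(\lambda,\nu)[\varphi]=\langle\lambda,\nabla\varphi\cdot K_\rho*\nu\rangle+\langle\nu,\nabla\varphi\cdot K_\rho*\lambda\rangle .
\]
Lemma \ref{l:test} gives $\|K_\rho*\nu\|_\infty\le C\cN\rho^{d-s-1}\omega(\rho)$. By \eqref{dens}, $\|\nabla^kK_\rho*\lambda\|_\infty\le C_k\rho^{d-s-1-k}U(\rho)$, so that
\[
\|\nabla\varphi\cdot K_\rho*\lambda\|_{(\ell)}\le C\ell^{-1}\rho^{d-s-1}U(\rho).
\]
Using Lemma \ref{l:test} once more, now at scale $\ell$,
\[
|Q_{K_\rho}(\lambda,\nu)[\varphi]|\le C\cN\ell^{-1}\rho^{d-s-1}\big(U(\ell)\omega(\rho)+U(\rho)\omega(\ell)\big)
\le C\cN\ell^{-1}\omega(\ell)\,\rho^{d-s-1}\big(1\wedge\rho^{1/2-d}\big).
\]
For $\ell<\rho\le1$, use $\rho^{d-s-1}\le\rho^\theta\ell^{\theta-1}$. For $\rho>1$, the series $\sum\rho^{-s-1/2}$ converges. Summing over $\rho$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

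For $a>t$, define pathwise
\[
\cZ_t(a,x)=e^{(a-t)\Delta}\nu_t(x)-\int_0^tR_\tau\big[G_{\sqrt{a-\tau}}(\cdot-x)\big]d\tau .
\]
It satisfies $\cZ_t(a+b,\cdot)=e^{b\Delta}\cZ_t(a,\cdot)$ for $b>0$. By It\^o's formula and the oddness of $K^N$, for each $(a,x)$,
\begin{equation}\label{ito}
\cZ_t(a,x)=e^{a\Delta}\nu_0(x)+\frac{\sqrt2}N\sum_i\int_0^t\nabla G_{\sqrt{a-\tau}}(X^i_\tau-x)\cdot dW^i_\tau .
\end{equation}
Proposition \ref{p:noise} shows that, with overwhelming probability,
\begin{equation}\label{noise}
\|\cZ_t(t+r^2,\cdot)\|_\infty\le N^{-\delta/4}\omega(r)\qquad\text{for all }r\ge h,\ t\le T\wedge\sigma .
\end{equation}
We work on this event. For such $r$ and $t$, and with $\ell=\sqrt{r^2+t-\tau}$, Proposition \ref{p:key} gives
\begin{equation}\label{duh}
\|G_r*\nu_t\|_\infty\le N^{-\delta/4}\omega(r)+C\int_0^t(1+\cN_\tau)(\ell\wedge1)^{\theta-2}\omega(\ell)\,d\tau .
\end{equation}
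For $r<h$ and $t<\sigma$, we have directly
\[
\|G_r*\nu_t\|_\infty\le(h/r)^d\|G_h*\lambda_t\|_\infty\le C\omega(r).
\]
Since $\omega(\ell)\le\omega(r)$, it follows that for $t<\sigma$, $t\le T$,
\[
\cN_t\le C+C\int_0^t(t-\tau)^{\theta/2-1}(1+\cN_\tau)\,d\tau .
\]
The singular Gr\"onwall lemma \cite[Lemma 7.1.1]{Henry} yields $\cN_t\le C$ for these $t$.

Insert this bound in \eqref{duh} with $r=h$. For $t\le T\wedge\sigma$,
\[
\|G_h*\nu_t\|_\infty\le3N^{-\delta/4}+C\cE+C\int_h^1\ell^{\theta-1}(h/\ell)^{d/2}d\ell\le C\big(N^{-\delta/4}+\cE+h^{\theta/2}\big)\le\tfrac12 .
\]
The map $t\mapsto\|G_h*\mu_t\|_\infty$ is continuous, so $\sigma>T$. We have shown that
\begin{equation}\label{good}
\sigma>T\quad\text{and}\quad\sup_{t\le T}\cN_t\le C\qquad\text{with overwhelming probability.}
\end{equation}
Taking $(d+2)\delta<\eta$ gives \eqref{main}. For $s=0$ and $\alpha=\infty$, Step 1 of Proposition \ref{p:key} is void, and the same proof applies with all processes stopped at $\tau_N$. \qed

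\subsection{Proof of Corollary \ref{cor:rates}}

The norms involved are bounded by a deterministic power of $N$. It therefore suffices to estimate them on the event \eqref{good}, for arbitrarily small $\delta$.

The moments of $u_t$ are bounded on $[0,T]$. To see this, test the equation with truncations of $(1+|x|^2)^k$, use that $|\cdot|^{-s}*u_t$ is bounded, and apply Gr\"onwall's lemma. Thus, with $L=N^\delta$, the tail $\int_{|x|>L}u_t$ decays faster than any power of $N$.

(i) For $\psi$ admissible in $\|\cdot\|_0$, we have
\[
|\langle\nu_t,\psi\rangle|\le|\langle\nu_t,\psi\Theta_L\rangle|+|\langle\nu_t,\Theta_L\rangle|+2\int_{|x|>L}u_t .
\]
Let $f$ be $\psi\Theta_L$ or $\Theta_L$. Then $\|f-G_h*f\|_\infty\le Ch$, and
\[
\langle\nu_t,G_h*f\rangle=\langle G_1*\nu_t,f\rangle+\int_{h^2}^1\langle\nabla e^{a\Delta}\nu_t,\nabla f\rangle\,da .
\]
Since $\|\nabla e^{a\Delta}\nu_t\|_\infty\le Ca^{-1/2}\omega(\sqrt a)$, the right side is at most
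\[
CL^d\Big(\omega(1)+\int_h^1\omega(r)\,dr\Big)\le CL^d(\cE+h)\log N .
\]

(ii) Lemma \ref{l:test} gives $\|V^N*\nu_t\|_\infty\le C\omega(\eps)$. Also $\|V^N*u_t-u_t\|_\infty\le C\eps^2$. Since $\varrho\ge\min(2\alpha,\frac{1-\alpha d}2)$, the $L^\infty$ bound follows. Finally, both densities have mass one, so
\[
\|u^N_t-u_t\|_{L^1}=2\|(u_t-u^N_t)_+\|_{L^1}\le CL^d\|u^N_t-u_t\|_\infty+2\int_{|x|>L}u_t .\qquad\qed
\]

\section{Propagation of chaos}\label{s:chaos}

We prove Corollary \ref{cor:chaos}. The drift $b^i_t=K^N*\mu_t(X^i_t)$ of a single particle cannot be symmetrised, so we need an estimate on the time spent by pairs at short distance.

Fix a small $r>0$, take $N$ large enough that $h\vee\eps\le r$, and set
\[
n^i_t=\frac1N\sum_{j\ne i}\frac{\ind_{|X^i_t-X^j_t|\le2r}}{(|X^i_t-X^j_t|+\eps)^{s+1}},\qquad J=\EE\int_0^{T\wedge\sigma}n^1_t\,dt<\infty .
\]
By \eqref{dens} and $s<d-1$, we have $|b^i_t|\le C(1+n^i_t)$ for $t<\sigma$.

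Let $\psi$ be the compactly supported radial $C^2$ function with $\nabla\psi(z)=z(|z|+\eps)^{-s-1}\Theta_{2r}(z)$. Then
\[
\Delta\psi\ge\frac{(d-s-1)\ind_{|z|\le2r}}{(|z|+\eps)^{s+1}}-Cr^{-s-1}\ind_{|z|\le4r},\qquad |\psi|+|\nabla\psi|\le\frac{C\ind_{|z|\le4r}}{(|z|+\eps)^{s}} .
\]
By \eqref{dens}, for $t<\sigma$,
\[
\|(|\psi|+|\nabla\psi|)*\mu_t\|_\infty\le C\gamma,\qquad\gamma=r^{d-s}+h^d\eps^{-s}.
\]
Apply It\^o's formula to $N^{-2}\sum_{i\ne j}\psi(X^i-X^j)$ up to time $T\wedge\sigma$. By exchangeability,
\[
J\le Cr^{d-s-1}+C\gamma(1+J).
\]
Since $h^d\eps^{-s}\to0$, this gives $\limsup_NJ\le Cr^{d-s-1}$ for small $r$.

Next, on the event \eqref{good}, Lemma \ref{l:test} applied to dyadic pieces, together with \eqref{KN}, shows that
\[
\sup_{t\le T}\big\|(K^N(1-\Theta_r))*\mu_t-(K(1-\Theta_r))*u_t\big\|_\infty\to0 .
\]
Moreover $\|(K\Theta_r)*u_t\|_\infty\le Cr^{d-s-1}$. Letting $N\to\infty$ and then $r\to0$, we obtain
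\[
\int_0^T|b^i_t-K*u_t(X^i_t)|\,dt\to0\quad\text{in probability},\qquad i=1,2 .
\]

The field $K*u_t$ is bounded, and continuous in space. Hence $(X^1,X^2)$ is tight, and every limit point solves two copies of the linear SDE with drift $K*u_t$, with independent noises and initial data. Weak uniqueness holds for bounded drifts, so the limit is $\mathbb Q\otimes\mathbb Q$, where $\mathbb Q$ is the law of that SDE started from $u_0$. By \cite[Proposition 2.2]{Sznitman}, the empirical measure converges to $\mathbb Q$. Its time marginals are $u_t$ by Corollary \ref{cor:rates}. \qed

\section{Beyond the threshold}\label{s:fail}

In this section the assumptions of Theorem \ref{th:fail} hold. Let
\[
\ell_N=N^{-1/(d-2)}\gg\eps,\qquad \Psi=\frac{\chi}{(d-2)N}\,|\cdot|^{2-d}*V^N,\qquad \kappa(z)=-z\cdot K^N(z).
\]
Then $K^N=N\nabla\Psi$. By Newton's theorem, $\Psi$ is radial and nonincreasing, $|K^N|\le|K|$ and $\kappa=|z||K^N|$. For $|z|\ge\eps$,
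\[
\Psi(z)=\tfrac\chi{d-2}(\ell_N/|z|)^{d-2},\qquad\kappa(z)=\chi|z|^{2-d}.
\]
We write $\Psi(r)$ for the value of $\Psi$ at radius $r$, and $Y=X^1-X^2$.

\begin{proposition}\label{p:bind}
There are $c,C_0>0$ such that, for large $N$, the event
\[
\mathcal A=\Big\{\int_0^T\kappa(Y_t)\ind_{|Y_t|\le C_0\ell_N}\,dt\ge NT/4\Big\}
\]
has probability at least $c/N$.
\end{proposition}

\subsection{Proof of Theorem \ref{th:fail}}

It\^o's formula gives the virial identity
\begin{equation}\label{virial}
\EE\langle\mu_T,|x|^2\rangle+\EE\int_0^T\!\!\iint\kappa(x-y)\,\mu_t(dx)\mu_t(dy)\,dt=\langle u_0,|x|^2\rangle+2dT .
\end{equation}
The same identity holds for $u$, with $\chi|x-y|^{2-d}$ in place of $\kappa(x-y)$.

Suppose that $\EE\sup_t\|\mu_t-u_t\|_0\to0$ along a subsequence. Then $\liminf\EE\langle\mu_T,|x|^2\rangle\ge\langle u_T,|x|^2\rangle$. For fixed $r>0$, the part of the integral in \eqref{virial} weighted by $1-\Theta_r(x-y)$ converges to its counterpart for $u$. Subtracting the two identities and using exchangeability, we get
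\[
\limsup\ \EE\int_0^T\kappa(Y_t)\ind_{|Y_t|\le r}\,dt\le\chi\int_0^T\!\!\iint_{|x-y|\le2r}\frac{u_t(x)u_t(y)}{|x-y|^{d-2}}\,dx\,dy\,dt\le Cr^2 .
\]
By Proposition \ref{p:bind}, the left side is at least $cT/4$ for every $r>0$. This is a contradiction. \qed

\subsection{A pair forced to bind}

Let $\PP^0$ be the law of \eqref{IPS} after deleting all interactions between $\{1,2\}$ and $\{3,\dots,N\}$. Under $\PP^0$, the environment $\pi_t=\frac1N\sum_{j\ge3}\delta_{X^j_t}$ is independent of $(X^1,X^2)$. The process $Y$ has generator
\[
\cL=2\Delta+2\nabla\Psi\cdot\nabla,
\]
and $\bar X=(X^1+X^2)/2$ is a Brownian motion whose increments are independent of $(\bar X_0,Y)$.

The density $q_0$ of $Y_0$ is bounded and continuous, and $q_0(0)>0$. The measure $e^\Psi dz$ is invariant for $\cL$ and $q_0\le Ce^\Psi$. Hence the density of $Y_t$ under $\PP^0$ is at most $Ce^\Psi$.

Let $H=1-e^{-\Psi}$. Then $\cL H=2e^{-\Psi}\Delta\Psi$ vanishes outside $B_\eps$. On $B_\eps$ we have $\Psi\ge cN^{\alpha(d-2)-1}$ and $|\Delta\Psi|\le CN^{\alpha d}$. Therefore
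\[
a_N:=\sup|\cL H|/H\longrightarrow0 .
\]
Fix $r_0\in(0,1)$ small enough that $q_0\ge c$ on $B_{r_0}$, and that a standard real Brownian motion reaches $-r_0/2$ before time $T/2$ with probability at least $7/8$. Define the Doob transform
\begin{equation}\label{doob}
\frac{d\PP'}{d\PP^0}\Big|_{\mathcal F_t}=\frac{\ind_{|Y_0|\le r_0}}{\PP^0(|Y_0|\le r_0)}\,\frac{H(Y_t)}{H(Y_0)}\exp\Big(-\int_0^t\frac{\cL H}H(Y_\tau)d\tau\Big)\le CN\,H(Y_t).
\end{equation}
The inequality uses $H\ge c/N$ on $B_1$. Under $\PP'$, the environment keeps its law and stays independent of the pair, and
\[
dY_t=b(Y_t)dt+2dB_t,\qquad b=2\nabla\Psi+4\nabla\log H=2\coth(\Psi/2)\nabla\Psi,
\]
where $B$ is a Brownian motion. We record two consequences.

First, the density of $\bar X_0$ given $Y_0$ is bounded when $|Y_0|\le r_0$. Since $X^i=\bar X\pm Y/2$,
\begin{equation}\label{cond}
\text{under $\PP'$, given the paths $Y$ and $\pi$, each of $X^1_t,X^2_t$ has a density bounded by $C$.}
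\end{equation}

Second, by \eqref{doob}, the density of $Y_t$ under $\PP'$ is at most $CN(e^\Psi-1)$. We have
\[
N(e^\Psi-1)|\nabla\log H|=|K^N|,\qquad N(e^\Psi-1)|b|=2(e^\Psi+1)|K^N|,
\]
and both $b$ and $\nabla\log H$ are bounded by $C$ outside $B_1$. As $K$ is integrable on $B_1$,
\begin{equation}\label{drift}
\EE'|\nabla\log H(Y_t)|\le C,\qquad \EE'\big[|b(Y_t)|\ind_{|Y_t|\ge r}\big]\le Ce^{\Psi(r)}\quad(r\le1).
\end{equation}

\begin{lemma}\label{l:bind}
For a suitable $C_0$ and large $N$, $\PP'(\mathcal A)\ge3/4$.
\end{lemma}

\begin{proof}
Let $S=\inf\{t:|Y_t|\le\eps\}$. Since $\Psi\coth(\Psi/2)\ge2$, the drift of $|Y|$ before $S$ is
\[
\frac{2(d-1)-2(d-2)\Psi\coth(\Psi/2)}{|Y|}\le\frac{2(3-d)}{|Y|}\le0 .
\]
By the choice of $r_0$, $\PP'(S\le T/2)\ge7/8$.

Next, $(2\Delta+b\cdot\nabla)e^{-\Psi}\le\cL e^{-\Psi}\le a_N$. So $e^{-\Psi(Y_t)}+a_N(T-t)$ is a nonnegative supermartingale, and its value at $S$ is $o(1)$. By the maximal inequality, with probability $1-o(1)$ we have $\Psi(Y_t)\ge1$ for all $t\in[S,T]$. In that case $|Y_t|\le C_0\ell_N$ and $\coth(\Psi/2)\le3$ on this interval.

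Finally,
\[
d|Y|^2=\big(4d-4\coth(\Psi/2)\kappa/N\big)dt+4Y\cdot dB .
\]
Integrate over $[S,T]$. On the events above, the boundary terms and the martingale tend to $0$ in probability. Thus $\frac{12}N\int_S^T\kappa(Y_t)dt\ge2dT-o(1)$, and the claim follows since $d\ge3$.
\end{proof}

\subsection{The pair avoids the other particles}

The environment may itself form clusters. The only information we use about it is the analogue of \eqref{virial}:
\begin{equation}\label{vir2}
\EE'\int_0^T\!\!\iint\kappa(x-y)\,\pi_t(dx)\pi_t(dy)\,dt\le C .
\end{equation}
Set $\Gamma^i_t=|K^N|*\pi_t(X^i_t)$ for $i=1,2$.

\begin{lemma}\label{l:cost}
$\lim_{L\to\infty}\limsup_N\PP'\big(\int_0^T(\Gamma^i_t)^2dt>L\big)=0$.
\end{lemma}

\begin{proof}
We treat $i=1$. Fix a large $M$ and define $r_M$ by $Mr_M^{d-2}=1/(2N)$. Let $\mathcal R=\{2^kr_M:k\ge0\}$ and
\[
\mathcal G_t=\{x:\ \pi_t(B_r(x))\le Mr^{d-2}\ \text{ for all }r\in\mathcal R\}.
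\]
Below, $N\ge N_0(M)$ and the constants do not depend on $M$.

\textbf{Step 1: a hitting estimate.} Let $r_M\le r\le1$, let $I\subset[0,T]$ be an interval of length at most $r^2$, and let $x\in\R^d$. We claim that
\begin{equation}\label{hit}
\PP'(\exists t\in I:\ |X^1_t-x|\le r)\le Cr^d .
\end{equation}
Consider the function
\[
F(\bar X,Y)=\Theta_{2r}\big(\bar X+\tfrac12(1-\Theta_r(Y))Y-x\big).
\]
It equals $1$ if $|X^1-x|\le r$, vanishes if $|X^1-x|>5r$, and does not depend on $Y$ in the region $|Y|\le r$. Its It\^o drift is therefore bounded by
\[
C\big(r^{-2}+r^{-1}|b(Y)|\ind_{|Y|\ge r}\big)\ind_{|X^1-x|\le5r}.
\]
Apply It\^o's formula from the start of $I$ to the hitting time. By \eqref{cond} and \eqref{drift}, the probability in \eqref{hit} is at most $Cr^d(1+re^{\Psi(r)})$. If $r\ge\ell_N$, then $\Psi(r)\le C$. If $r_M\le r\le\ell_N$, then $re^{\Psi(r)}\le\ell_Ne^{CM}\le1$. This proves \eqref{hit}.

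\textbf{Step 2: with probability at least $1-C/M$, $X^1_t\in\mathcal G_t$ for all $t\le T$.} Define a random measure on $[0,T]\times\R^d$ by
\[
\Sigma=dt\,\Big(\pi_t+\iint\kappa(x-y)\int_0^1\delta_{y+v(x-y)}\,dv\ \pi_t(dx)\pi_t(dy)\Big).
\]
By \eqref{vir2}, its total mass $|\Sigma|$ has expectation at most $C$.

Only radii $r\in\mathcal R$ with $Mr^{d-2}<1$ matter. For $M$ large they satisfy $r^2\le T\wedge1$. For each such $r$, cover $[0,T]$ by subintervals $I$ of length $r^2$, with overlap at most two. A \emph{cell} of size $r$ is a set
\[
D=I\times B_{4r}(x),\qquad x\in(r/\sqrt d)\,\mathbb Z^d .
\]
Cells of a given size have bounded overlap. Call $D$ \emph{heavy} if $\pi_t(B_{2r}(x))>Mr^{d-2}$ for some $t\in I$. If $X^1_t\notin\mathcal G_t$, then $(t,X^1_t)$ lies in a heavy cell.

Let $\varphi=\Theta_{2r}(\cdot-x)$, and let $\mathcal M$ be the martingale part of $\langle\pi_t,\varphi\rangle$. The drift of this process is $\langle\pi_t,\Delta\varphi\rangle+Q_{K^N}(\pi_t,\pi_t)[\varphi]$. Its absolute value has integral over $I$ at most $Cr^{-2}\Sigma(D)$. The average of $\langle\pi_t,\varphi\rangle$ over $I$ is at most $r^{-2}\Sigma(D)$. Therefore
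\[
\sup_{t\in I}\langle\pi_t,\varphi\rangle\le Cr^{-2}\Sigma(D)+\operatorname{osc}_I\mathcal M .
\]
So a heavy cell satisfies at least one of
\[
\text{(1) }\ \Sigma(D)\ge cMr^d,\qquad\qquad\text{(2) }\ \operatorname{osc}_I\mathcal M\ge Mr^{d-2}/2 .
\]

Condition on the environment. By Vitali's lemma, there are disjoint cells of type (1) whose threefold enlargements cover all cells of type (1). Their sizes satisfy $\sum r^d\le C|\Sigma|/M$. By \eqref{hit} and independence, the graph of $X^1$ meets a cell of type (1) with probability at most $C/M$.

The bracket of $\mathcal M$ over $I$ is at most $C\Sigma(D)/(Nr^2)$. By Doob's inequality, \eqref{hit} and independence, the graph meets a cell of type (2) with probability at most
\[
\sum_{r}\sum_{D\text{ of size }r}Cr^d\,\frac{\EE'\Sigma(D)}{NM^2r^{2d-2}}\le\frac{C}{NM^2}\sum_{r\in\mathcal R}r^{2-d}\le\frac CM .
\]

\textbf{Step 3: the field on $\mathcal G_t$.} A point $x\in\mathcal G_t$ is at distance at least $r_M\ge2\eps$ from the support of $\pi_t$. It also satisfies $\pi_t(B_r(x))\le CMr^{d-2}$ for all $r>0$. Write
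\[
\int_{\mathcal G_t}(|K^N|*\pi_t)^2dx\le C\iint\pi_t(dy)\pi_t(dy')\int_{\mathcal G_t}|x-y|^{1-d}|x-y'|^{1-d}dx .
\]
If $|y-y'|\ge\eps$, the inner integral is at most $C|y-y'|^{2-d}\le C\kappa(y-y')$.

If $|y-y'|<\eps$, then $|x-y'|\ge|x-y|/2$. Moreover, for $x\in\mathcal G_t$,
\[
w(y):=\pi_t(B_\eps(y))\le\pi_t(B_{2|x-y|}(x))\le CM|x-y|^{d-2}.
\]
The inner integral is then at most $CM/w(y)$. After integration in $y'$ and $y$, these pairs contribute at most $CM$.

By \eqref{cond} and \eqref{vir2}, we conclude that
\[
\EE'\int_0^T(\Gamma^1_t)^2\ind_{X^1_t\in\mathcal G_t}\,dt\le C(1+M).
\]
The probability in the lemma is therefore at most $C/M+C(1+M)/L$. Let $L\to\infty$, then $M\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{p:bind}}

The drifts deleted in the definition of $\PP^0$ are
\[
e^i=K^N*\pi_t(X^i)\quad(i=1,2),\qquad e^j=\tfrac1N\big(K^N(X^j-X^1)+K^N(X^j-X^2)\big)\quad(j\ge3).
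\]
They satisfy $\sum_{i=1}^N|e^i|^2\le3(\Gamma^1)^2+3(\Gamma^2)^2$. Girsanov's formula, written with the $\PP'$-Brownian motions $W'^i$, reads
\[
\log\frac{d\PP}{d\PP^0}=\frac1{\sqrt2}\sum_i\int_0^Te^i\cdot dW'^i-\frac14\int_0^T\sum_i|e^i|^2dt+\int_0^T(e^1-e^2)\cdot\nabla\log H(Y)\,dt .
\]
By Lemma \ref{l:cost}, the first two terms are tight under $\PP'$ as $N\to\infty$. By \eqref{cond}, $\EE'[\Gamma^i_t\mid Y,\pi]\le C$. So the third term is bounded in $L^1(\PP')$, by \eqref{drift}.

Hence there is $L$ such that the event $\mathcal B=\{d\PP/d\PP^0\ge e^{-L}\}$ satisfies $\PP'(\mathcal B)\ge3/4$ for large $N$. By \eqref{doob} and Lemma \ref{l:bind},
\[
\PP(\mathcal A)\ge e^{-L}\PP^0(\mathcal A\cap\mathcal B)\ge\frac{e^{-L}}{CN}\,\PP'(\mathcal A\cap\mathcal B)\ge\frac cN .\qquad\qed
\]

\section{General kernels}\label{s:general}

We prove Theorem \ref{th:general}. Write $\|f\|_*=\sup_{t\le T}\|f_t\|_{L^1\cap L^\br}$. Let $S=\|u^N\|_*$, which lies between $1$ and $CN^{\alpha d}$, and let
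\[
M^N_t(x)=\frac{\sqrt2}N\sum_i\int_0^te^{(t-\tau)\Delta}\nabla V^N(x-X^i_\tau)\cdot dW^i_\tau .
\]
We take three facts from \cite[Section 2.2 and Appendix]{ORT}. None of them uses the restriction on $\alpha$ imposed there.
\begin{itemize}
\item[(F1)] Pathwise, $S\le C(\|u^N_0\|_{L^1\cap L^\br}+\|M^N\|_*)$ and
\[
\|u^N-u\|_*\le C\big(\|u^N_0-u_0\|_{L^1\cap L^\br}+N^{-\alpha\zeta}S^2+\|M^N\|_*\big).
\]
\item[(F2)] For $p\in[1,2]$, $\big\|\sup_t\|M^N_t\|_{L^p}\big\|_{L^m(\Omega)}\le CN^{-\frac{1-\alpha d}2+\eta}$.
\item[(F3)] For $p\in[1,\infty]$, $\big\|\|M^N_t-M^N_{t'}\|_{L^p}\big\|_{L^m(\Omega)}\le CN^{C_1}|t-t'|^{1/2}$, with $C_1$ independent of $m$.
\end{itemize}
It suffices to prove, for large $m$ and every $\eta>0$, that
\begin{equation}\label{self}
\big\|\|M^N\|_*\big\|_{L^m(\Omega)}\le CN^{-\frac{1-\alpha d}2+\eta}\,\|S\|_{L^m(\Omega)}^{1/2}.
\end{equation}
Indeed, (F1) then gives $\|S\|_{L^m}\le C+C\|S\|_{L^m}^{1/2}$. So all moments of $S$ are bounded, and the second inequality of (F1) proves the theorem. By (F2), we may assume $\br>2$.

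Put $\ell=\sqrt{\eps^2+t-\tau}$. Then $|e^{(t-\tau)\Delta}\nabla V^N|\le C\ell^{-1}G_{2\ell}$. To see this, put the derivative on $V^N$ if $t-\tau\le\eps^2$, and on the heat kernel otherwise. Consequently
\[
|e^{(t-\tau)\Delta}\nabla V^N|^2\le C\ell^{-d-2}\,G_{4\ell}*V^N .
\]
The square function of $M^N_t(x)$ therefore has square at most
\[
\frac CN\int_0^t\ell^{-d-2}\,G_{4\ell}*u^N_\tau(x)\,d\tau .
\]
For finite $p\in[2,\br]$, the $L^{p/2}$ norm of this function is at most $CN^{\alpha d-1}S$. The Burkholder--Davis--Gundy inequality in $L^p$ \cite{NVW} gives, for each fixed $t$,
\[
\big\|\|M^N_t\|_{L^p}\big\|_{L^m(\Omega)}\le CN^{-\frac{1-\alpha d}2}\|S\|_{L^m(\Omega)}^{1/2}.
\]
The same bound holds for $\eps\nabla M^N_t$. If $\br=\infty$, we pass to $L^\infty$ at a cost $N^\eta$ by using $\|f\|_\infty\le C\eps^{-d/p}(\|f\|_{L^p}+\eps\|\nabla f\|_{L^p})$ with $p$ large.

Now take the geometric mean of this fixed-time bound and (F3), with a small weight $v$ on (F3). The increments of $M^N$ in $L^\br$ are then bounded in $L^m(\Omega)$ by
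\[
C|t-t'|^{v/2}N^{-\frac{1-\alpha d}2+\eta+(C_1+1)v}\,\|S\|_{L^m(\Omega)}^{1/2}.
\]
For $mv>2$, Kolmogorov's criterion and (F2) yield \eqref{self}, after renaming $\eta$. \qed

\section{Examples}\label{s:ex}

All rates below are meant up to a factor $N^\eta$.

\paragraph{Riesz kernels.}
For every $s\in[0,d)$ and either sign, the choice $\alpha=\frac1{d+4}$ gives the rate $N^{-2/(d+4)}$ in $L^1\cap L^\infty$ for regular solutions. The best exponent in \cite{ORT} is $\frac1{2(d+1)}$, for $d-2\le s<d-1$. For the planar Biot--Savart and Keller--Segel kernels, the exponent thus goes from $\frac16$ to $\frac13$. If $d\ge2$ and $s\le d-1$, the choice $\alpha=1/d$ gives the rate $N^{-1/d}$ in $\|\cdot\|_0$. No measure with $N$ atoms does better.

\paragraph{Keller--Segel in dimension three.}
Here $\varrho=\min(2\alpha,\frac12,1-\alpha)$. Convergence holds for all $\alpha<1$ and fails for all $\alpha>1$. The range in \cite{ORT} is $\alpha<\frac14$.

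\paragraph{Keller--Segel in the plane.}
Theorem \ref{th:main} applies with $\varrho=\frac12$ to the unmollified system, for any $\chi>0$ and any $T$ before the blow-up time. Under mild conditions on the parameters, Tardy \cite{Tardy26} constructs this system and shows that it solves \eqref{IPS} classically until a number of particles proportional to $N$ collide. Taking $r=N^{-1/2}$ in \eqref{main} shows that, with overwhelming probability, no disc of radius $N^{-1/2}$ contains more than $N^\eta$ particles before time $T$. Such a collision therefore does not occur before $T$.

\appendix
\section{Estimate of the stochastic convolution}

\begin{proposition}\label{p:noise}
The bound \eqref{noise} holds with overwhelming probability.
\end{proposition}

\begin{proof}
Fix $p\ge2$ and $R\in\{h,2h,4h,\dots\}$. Cover $[0,T]$ by at most $C(1+R^{-2})$ subintervals $[t_0,t_1]$ of length at most $R^2/4$. For one of them, put $a=t_1+R^2/4$. If $t\in[t_0,t_1]$ and $r\in[R,2R]$, then $t+r^2-a\ge R^2/2$. By the semigroup property of $\cZ$,
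\begin{equation}\label{LpLinf}
\|\cZ_t(t+r^2,\cdot)\|_\infty^p\le CR^{-d}\|\cZ_t(a,\cdot)\|_{L^p}^p .
\end{equation}

For fixed $x$, the stochastic integral in \eqref{ito} is a martingale on $[0,t_1]$. By \eqref{gauss}, its bracket at time $t_1\wedge\sigma$ is at most
\[
\frac CN\int_0^{t_1\wedge\sigma}\ell^{-d-2}\,G_\ell*\mu_\tau(x)\,d\tau,\qquad\ell=\sqrt{a-\tau}\ge R/2 .
\]
Let $v_R=U(R)/(NR^d)$. By \eqref{dens}, this function of $x$ is bounded by $Cv_R$, and its integral is at most $Cv_R/U(R)$.

For the initial term in \eqref{ito}, put $\ell=\sqrt a\ge R/2$. Rosenthal's inequality gives
\[
\EE|G_\ell*\nu_0(x)|^p\le C\big(N^{-1}G_\ell^2*u_0(x)\big)^{p/2}+CN^{1-p}\,G_\ell^p*u_0(x).
\]
Since $NR^d\ge1$, the integral in $x$ of the right side is at most $Cv_R^{p/2}/U(R)$. Together with the scalar Burkholder--Davis--Gundy inequality, this gives
\[
\int\EE\sup_{t\le t_1\wedge\sigma}|\cZ_t(a,x)|^p\,dx\le Cv_R^{p/2}/U(R).
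\]

Use \eqref{LpLinf} and sum over the subintervals. Since $(1+R^{-2})R^{-d}/U(R)\le2N^3$,
\[
\EE\sup_{t\le T\wedge\sigma}\ \sup_{R\le r\le2R}\|\cZ_t(t+r^2,\cdot)\|_\infty^p\le CN^3v_R^{p/2}.
\]
By the definition of $\omega$, for $R\le r\le2R$,
\[
v_R^{1/2}\le CN^{-d\delta/2}(1\vee R)^{-1/2}\omega(r).
\]
Apply Markov's inequality and sum over $R$. The probability that \eqref{noise} fails is at most $CN^{3-p\delta/4}\log N$, and $p$ is arbitrary.
\end{proof}

\end{document}
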